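\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\newcommand{\bell}{\boldsymbol{\ell}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\st}{{\star}}

\title{A Short Proof for Intervals in the Hales--Jewett Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the Hales--Jewett Theorem, every $r$--colouring of $[3]^n$ has a monochromatic combinatorial line once $n$ is large. Kam\v{c}ev and Spiegel proved that for even $r$ the line can be chosen so that its active coordinates form at most $r-1$ intervals, which is best possible. We give a short, self-contained proof of their theorem. Using only words built from the blocks $13$, $23$ and $123$, we reduce it to a statement about two Latin squares, which follows from a single double count.
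\end{abstract}

\section{Introduction}

Write $[m]=\{1,\dots,m\}$ and regard the elements of $[m]^n$ as \emph{words} of length $n$. Let $\bell$ be a word over $[m]\cup\{\star\}$ with at least one star, and let $\bell[\alpha]$ be the result of replacing all its stars by the letter $\alpha$. The words $\bell[1],\dots,\bell[m]$ form a \emph{combinatorial line}, which we also denote by $\bell$. The positions of the stars are its \emph{active} coordinates.

\begin{theorem}[Hales--Jewett~\cite{HJ63}]
If $n$ is sufficiently large in terms of $m$ and $r$, then every $r$--colouring of $[m]^n$ has a monochromatic combinatorial line.
\end{theorem}

One may ask how simple the set of active coordinates can be made. A line is \emph{$q$--fold} if this set is a union of at most $q$ intervals, and $\mI(m,r)$ denotes the least $q$ for which the theorem remains true with $q$--fold lines. Shelah's proof~\cite{Sh88} gives $\mI(3,r)\le r$, and Conlon and Kam\v{c}ev~\cite{CK18} found colourings showing that equality holds for odd $r$. Leader and R\"aty~\cite{LR18} then discovered that $\mI(3,2)=1$, and Kam\v{c}ev and Spiegel~\cite{KS22} settled all the remaining cases. The purpose of this note is to give a simpler proof of their result.

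\begin{theorem}[Kam\v{c}ev--Spiegel~\cite{KS22}]\label{thm:main}
Let $r\ge2$ be even. There is an $N=N(r)$ such that, for all $n\ge N$, every $r$--colouring of $[3]^n$ has a monochromatic $(r-1)$--fold combinatorial line.
\end{theorem}

Together with the colouring of~\cite{CK18} for $r-1$ colours, this gives $\mI(3,r)=r-1$ for even $r$. Like~\cite{CK18,LR18,KS22}, we work with the \emph{contraction}, or \emph{pattern}, $\overline{\bw}$ of a word $\bw$, in which each maximal run of equal letters is shortened to one letter.
\begin{example}
Both $311323$ and $3133223$ have the pattern $31323$.
\end{example}

The proof in~\cite{KS22} has three stages.\footnote{Comparisons with~\cite{KS22}, and its lemma numbers, refer to the version arXiv:1811.04628.} First, Ramsey's Theorem is used as in~\cite{LR18} to make the colour of a word depend only on its pattern. Second, a procedure that sorts the letters of a pattern into a long buffer produces a colouring of $\ZZ_r^3$ in which certain triples are not monochromatic. Third, the colour classes of such a colouring are determined by a nested induction with many cases. This last stage is the longest, and it is where the parity of $r$ enters.

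We keep the first stage. We also take from Kam\v{c}ev and Spiegel the pigeonhole argument that makes colours periodic modulo $r$~\cite[Lemma~2.6]{KS22} and the idea of passing to a Latin structure and studying one colour class in it. Our forbidden triples correspond to the cases $a_3=\pm1$ of~\cite[Lemma~2.9]{KS22}.

Two things are new. The first is that we use only words made of three fixed blocks. These blocks can be permuted directly, so the sorting procedure is not needed. The second, and main, point is that two adjacent layers of $\ZZ_r^3$ already contain the contradiction. The red cells of the two layers form a union of cycles, whose edges carry natural weights. The two weights at a vertex add up to at least $r+1$ in one layer and to at most $r+1$ in the other. Equality must therefore hold everywhere, and for even $r$ this puts two red cells of one layer in the same row or column. This argument replaces the whole third stage. The only result that we use without proof is Ramsey's Theorem.

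\medskip

\noindent{\bf Outline. } Section~\ref{sec:proof} contains the proof: we pass from words to patterns, then from patterns to two Latin squares, and finally show that these squares have odd order. In Section~\ref{sec:remarks} we comment on odd $r$ and on the size of $N$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix an integer $r\ge2$, for now of either parity, and put $L=12r+4$. We call an $r$--colouring $\psi$ of the non-empty words over $[3]$ of length at most $L$ \emph{proper} if
\begin{itemize}\setlength\itemsep{0em}
\item words with the same pattern have the same colour, and
\item no line of length at most $L$ with at most $r-1$ stars is monochromatic.
\end{itemize}
We will show that a counterexample to Theorem~\ref{thm:main} yields a proper colouring, and that a proper colouring can only exist if $r$ is odd.

\subsection{The reduction to patterns}

This step is due to Leader and R\"aty~\cite{LR18}. Ramsey's Theorem~\cite{Ra30} states that, given $j$, $h$ and $r$, every $r$--colouring of the $j$--subsets of a sufficiently large finite set is constant on the $j$--subsets of some set of size $h$.

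\begin{proposition}\label{prop:patterns}
If $n$ is sufficiently large in terms of $r$ and some $r$--colouring $\chi$ of $[3]^n$ has no monochromatic $(r-1)$--fold line, then a proper colouring exists.
\end{proposition}

\begin{proof}
For a word $\bw=w_1\dots w_k$, possibly with stars, and a set $T=\{t_1<\dots<t_{k-1}\}\subseteq[n-1]$, let $\bw^T$ be the word of length $n$ that has $w_i$ in positions $t_{i-1}+1,\dots,t_i$, where $t_0=0$ and $t_k=n$. Apply Ramsey's Theorem to the colouring $T\mapsto\chi(\bw^T)$ for each of the finitely many words $\bw$ over $[3]$ of length at most $L$, each time inside the set found before. This gives a set $H\subseteq[n-1]$ of size $L$ such that, for each of these words,
\[
\psi(\bw)=\chi(\bw^T)
\]
does not depend on the choice of $T\subseteq H$.

Since $\bw^T=\overline{\bw}^{\,T'}$ for $T'=\{t_i: w_i\ne w_{i+1}\}$, we have $\psi(\bw)=\psi(\overline{\bw})$. If a line $\bell$ with at most $r-1$ stars were monochromatic under $\psi$, then for $T\subseteq H$ the $(r-1)$--fold line $\bell^T$ would be monochromatic under $\chi$. So $\psi$ is proper.
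\end{proof}

\subsection{The reduction to two Latin squares}

Let $\psi$ be a proper colouring. A \emph{block word} consists of the letter $3$ followed by a sequence of the \emph{blocks}
\[
A=13,\qquad B=23,\qquad C=123.
\]
It has \emph{type} $(k;x,y)$ if it has $k$ blocks, of which $x$ are $A$ and $y$ are $B$. It is \emph{rich} if at least $r$ of its blocks are $C$. We only consider $k\in\{4r,4r+1\}$, so that every block word has length at most $L$.

Our lines will be built from blocks and from the four strings in the table below. The table shows what each string contracts to when a letter is substituted for its star. Each string will be preceded by a $3$, which absorbs the first letter of $323$ in the column of $\st23$.
\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
 & 1\st3 & \st23 & 1\st23 & 123\st3\\ \hline
\st=1 & A & C & C & CA\\
\st=2 & C & B & C & CB\\
\st=3 & A & B & AB & C
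\end{array}
\end{equation}

\begin{lemma}\label{lem:chain}
Suppose that $\bv$ arises from a block word $\bu$ by turning $j$ copies of $C$ into $A$, or by turning $j$ copies of $C$ into $B$. Then $\psi(\bu)\ne\psi(\bv)$ if $0<j<r$, and $\psi(\bu)=\psi(\bv)$ if $j=r$.
\end{lemma}

\begin{proof}
Let $0<j<r$. Replacing the $j$ blocks by $1\st3$ in the first case, and by $\st23$ in the second, gives a line with $j$ stars each of whose words has pattern $\bu$ or $\bv$. Hence $\psi(\bu)\ne\psi(\bv)$.

If $j=r$, change the blocks one at a time. By the first part, the $r-1$ intermediate words have distinct colours, and neither $\bu$ nor $\bv$ has any of these. So both have the one remaining colour.
\end{proof}

A \emph{Latin square} is an $r$--colouring of $\ZZ_r^2$ in which each row and each column contains every colour exactly once.

\begin{lemma}\label{lem:latin}
For each $k\in\{4r,4r+1\}$ there is a Latin square $f_k$ such that every rich block word of type $(k;x,y)$ has colour $f_k(x,y)$, where the arguments are read modulo $r$.
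\end{lemma}

\begin{proof}
Let $\bu$ be rich, and let $\bu'$ arise from it by swapping a $C$ with an $A$. Turning this $C$ and the same $r-1$ further copies of $C$ into $A$ takes $\bu$ and $\bu'$ to the same word, so $\psi(\bu)=\psi(\bu')$ by Lemma~\ref{lem:chain}. The same holds with $B$ in place of $A$. An $A$ and a $B$ can be exchanged by three swaps with a $C$. Thus the colour of a rich block word depends only on its type.

For $0\le x,y<r$ the words of type $(k;x,y)$ are rich, and we let $f_k(x,y)$ be their colour. By the first part of Lemma~\ref{lem:chain}, $f_k$ is a Latin square. By the second part, turning $r$ copies of $A$, or $r$ copies of $B$, into $C$ preserves the colour. So in any rich block word we may reduce $x$ and $y$ modulo $r$.
\end{proof}

The last two columns of~\eqref{eq:table} link the two squares. Write $\be_1=(1,0)$ and $\be_2=(0,1)$.

\begin{proposition}\label{prop:squares}
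If a proper colouring exists, then there are Latin squares $f$ and $g$ such that, for all $\bp\in\ZZ_r^2$ and all integers $a,b\ge0$ with $a+b\le r-2$,
\begin{enumerate}\setlength\itemsep{0em}
\item[(i)] the colours $g(\bp)$, $f(\bp-a\,\be_1)$, $f(\bp-b\,\be_2)$ are not all equal, and
\item[(ii)] the colours $f(\bp)$, $g(\bp-(a+1)\,\be_1)$, $g(\bp-(b+1)\,\be_2)$ are not all equal.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $f(x,y)=f_{4r}(x,y)$ and $g(x,y)=f_{4r+1}(x+1,y+1)$. Write $\bp=(x+a,y+b)$ with $0\le x,y<r$, and set $z=4r-1-x-y-a-b$, so that $z\ge r$. With exponents denoting repetition, consider the lines
\begin{align*}
\bell&=3\;A^x\,B^y\,C^z\,(1\st3)^a\,(\st23)^b\;1\st23,\\
\bell'&=3\;A^x\,B^y\,C^z\,(1\st3)^a\,(\st23)^b\;123\st3.
\end{align*}
Both have length at most $L$ and $a+b+1\le r-1$ stars, so neither is monochromatic. By~\eqref{eq:table}, the patterns of their words are rich block words of the following types.
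\[
\begin{array}{c|ll}
 & \bell & \bell'\\ \hline
\st=1 & (4r;\;x+a,\;y) & (4r+1;\;x+a+1,\;y)\\
\st=2 & (4r;\;x,\;y+b) & (4r+1;\;x,\;y+b+1)\\
\st=3 & (4r+1;\;x+a+1,\;y+b+1)\quad & (4r;\;x+a,\;y+b)
\end{array}
\]
By Lemma~\ref{lem:latin}, the two columns, read from bottom to top, give the colours in (i) and (ii).
\end{proof}

\subsection{The parity of $r$}

\begin{proposition}\label{prop:odd}
If there are Latin squares $f$ and $g$ as in Proposition~\ref{prop:squares}, then $r$ is odd.
\end{proposition}

\begin{proof}
Fix a colour, say red, and let $F$ and $G$ be the sets of red cells of $f$ and $g$. Each has exactly one cell in every row and every column, so $|F|=|G|=r$. They are disjoint by (i) with $a=b=0$. Join $\bp\in F$ to $\bq\in G$ by an edge of \emph{direction} $i\in\{1,2\}$ and \emph{weight} $s\in\{1,\dots,r-1\}$ if $\bp-\bq=s\,\be_i$. Every vertex of this bipartite graph lies in exactly one edge of each direction.

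Consider a vertex whose edges of directions $1$ and $2$ have weights $s$ and $t$.
\begin{itemize}\setlength\itemsep{0em}
\item If it is $\bp\in F$, then its neighbours are $\bp-s\,\be_1$ and $\bp-t\,\be_2$. So (ii) forces $(s-1)+(t-1)\ge r-1$, that is, $s+t\ge r+1$.
\item If it is $\bq\in G$, then its neighbours are $\bq-(r-s)\,\be_1$ and $\bq-(r-t)\,\be_2$. So (i) forces $(r-s)+(r-t)\ge r-1$, that is, $s+t\le r+1$.
\end{itemize}
The total weight of the edges is therefore at least $r(r+1)$ when counted from $F$, and at most $r(r+1)$ when counted from $G$. Hence the two weights at every vertex add up to exactly $r+1$.

Now start at any $\bp\in F$ and walk along edges of directions $1,2,1,2,\dots$. Consecutive weights add up to $r+1$, so the weights are $s,t,s,t,\dots$ for some $s$ and $t$ with $s+t=r+1$. After $2j$ steps we are at
\[
\bp+j\,(-s,t)\in F.
\]
If $r$ were even, then exactly one of $s$ and $t$ would be odd, and for $j=r/2$ this cell would be $\bp+(r/2,0)$ or $\bp+(0,r/2)$. Then $F$ would have two cells in the same row or column, a contradiction.
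\end{proof}

For even $r$, Propositions~\ref{prop:squares} and~\ref{prop:odd} show that there is no proper colouring. By Proposition~\ref{prop:patterns}, this proves Theorem~\ref{thm:main}.\qed

\section{Remarks and Open Questions}\label{sec:remarks}

\subsection{An odd number of colours}

The converse of Proposition~\ref{prop:odd} also holds. For odd $r\ge3$, take the colours to be the elements of $\ZZ_r$ and consider the Latin squares
\[
f(x,y)=x-2y\qquad\text{and}\qquad g(x,y)=x-2y+2.
\]
The colours in (i) agree only if $(a,b)\equiv(-2,1)$ modulo $r$, and those in (ii) only if $(a,b)\equiv(1,-2)$. Either way $a+b\ge r-1$. Up to an additive constant, these are the squares that arise from the colouring of Conlon and Kam\v{c}ev~\cite{CK18}, which gives the letters $1,2,3$ of a pattern the values $2,-1,2$ and adds them up.

\subsection{Bounds on the dimension}

For $r=2$, Mouhib~\cite{Mo26} showed by computer that the least admissible $N$ in Theorem~\ref{thm:main} is $5$. For general $r$, our proof applies Ramsey's Theorem to subsets of size linear in $r$, as does that of~\cite{KS22}, and so it gives a very large $N$. If the active coordinates are unrestricted, Conlon~\cite{Co18} showed that dimension $2^{2^{cr}}$ suffices for some constant $c$. This suggests the following special case of a question from~\cite{KS22}.

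\begin{question}
Does Theorem~\ref{thm:main} hold with $N$ doubly exponential in $r$?
\end{question}

\begin{thebibliography}{9}

\bibitem{Co18}
D.~Conlon.
\newblock Monochromatic combinatorial lines of length three.
\newblock {\em arXiv preprint arXiv:1810.09767}, 2018.

\bibitem{CK18}
D.~Conlon and N.~Kam\v{c}ev.
\newblock Intervals in the {H}ales--{J}ewett theorem.
\newblock {\em arXiv preprint arXiv:1801.08919}, 2018.

\bibitem{HJ63}
A.~W. Hales and R.~I. Jewett.
\newblock Regularity and positional games.
\newblock {\em Transactions of the American Mathematical Society}, 106(2):222--229, 1963.

\bibitem{KS22}
N.~Kam\v{c}ev and C.~Spiegel.
\newblock Another note on intervals in the {H}ales--{J}ewett theorem.
\newblock {\em Electronic Journal of Combinatorics}, 29(1):P1.62, 2022. arXiv:1811.04628.

\bibitem{LR18}
I.~Leader and E.~R{\"a}ty.
\newblock A note on intervals in the {H}ales--{J}ewett theorem.
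\newblock {\em Electronic Journal of Combinatorics}, 25(3):P3.15, 2018.

\bibitem{Mo26}
Y.~Mouhib.
\newblock One-weight colorings, the symmetric class, and lower bounds for {H}ales--{J}ewett numbers.
\newblock {\em arXiv preprint arXiv:2607.02226}, 2026.

\bibitem{Ra30}
F.~P. Ramsey.
\newblock On a problem of formal logic.
\newblock {\em Proceedings of the London Mathematical Society (2)}, 30:264--286, 1930.

\bibitem{Sh88}
S.~Shelah.
\newblock Primitive recursive bounds for van der {W}aerden numbers.
\newblock {\em Journal of the American Mathematical Society}, 1(3):683--697, 1988.

\end{thebibliography}

\end{document}
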